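\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathbf i}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
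\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Descent of degenerate Eisenstein series on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Lei constructed a descent from degenerate Eisenstein series on $\Sp_{2n}$ to degenerate Eisenstein series on $\Sp_{2n-6}$. We prove that the local descent is entire and has an entire right inverse. At every place, including the Archimedean ones, and for every value of the parameter, it identifies the twisted Jacquet module with the smaller degenerate principal series. The same holds for any reductive group, parabolic subgroup and even nilpotent orbit whose Spaltenstein variety is homogeneous under the reductive centralizer. In the symplectic case we deduce that the global descent is onto on each space of Laurent coefficients. We then determine the maximal Fourier coefficients of the residues considered by Hou and Lei.
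\end{abstract}

\section{Introduction}

\subsection{Background}
A Fourier coefficient of an automorphic form is automorphic on the stabilizer of the character that defines it. This paper concerns degenerate Eisenstein series for which such a coefficient is again a degenerate Eisenstein series.

Let $F$ be a number field with adele ring $\A$. For a unitary Hecke character $\chi$, let $I_{n,k}(s)$ be the representation of $\Sp_{2n}$ induced from the character $\chi|\det|^s\otimes\mathbf 1$ of the Levi subgroup $\GL_k\times\Sp_{2(n-k)}$. For $3\le k<n$, Hou and Lei \cite{HL} study the Fourier coefficient of type $[3^21^{2n-6}]$ of the corresponding Eisenstein series. Their main theorem says that, for $\Re s\gg0$, it restricts to an Eisenstein series on $\Sp_{2n-6}$ attached to $I_{n-3,k-2}(s)$. The new section is a product of local integrals, which continue meromorphically. If $\Re s_0\ge0$ and the local operator is regular at $s_0$, they show that it is onto at a finite place and has dense image at an infinite place.

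We remove both conditions on $s_0$, prove surjectivity at the infinite places, and determine the kernel. The proof uses only one geometric property of the situation, so we work with a general group.

\subsection{Main theorems}
Let $G$ be a connected reductive group over $F$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in its Lie algebra, with grading $\fg=\bigoplus\fg_j$ by $\ad h$. Fix a nondegenerate invariant symmetric form $\kappa$ on $\fg$ and a nontrivial character $\psi$ of $F\bs\A$. Put $U=\exp\fg_{\ge2}$, $\psi_f(\exp A)=\psi(\kappa(f,A))$, and
\[
 F_{\psi_f}(\varphi)(g)=\int_{U(F)\bs U(\A)}\varphi(ug)\psi_f(u)^{-1}\,du .
\]
Let $G'$ be the identity component of the centralizer of the triple. A parabolic subgroup $P=MN$ has the Spaltenstein variety
\[
 Y=\{Pg\in P\bs G:\ \Ad(g)f\in\fn\}.
\]
Our hypothesis is the following.
\begin{quote}
\textbf{(H)} The grading is even, $f\in\fn$, and $G'$ acts transitively on $Y$ over $\bar F$.
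\end{quote}
Then $P'=P\cap G'$ is parabolic in $G'$. Let $\chi$ be a local or automorphic character of $M$, and let $\chi_s$ be its twist by $s\in X^*(P)\otimes\C$. Using smooth normalized induction, put
\[
 I(s)=\Ind_P^G\chi_s,\qquad I'(s)=\Ind_{P'}^{G'}(\chi_s|_{P'}),
\]
and write $E$, $E'$ for the two Eisenstein series. With $U_P=U\cap P$, the descent is defined for $\Re s\gg0$ by
\begin{equation}\label{descent}
 (\cF_s\phi)(g)=\int_{U_P\bs U}\phi(ug)\psi_f(u)^{-1}\,du,\qquad \phi\in I(s),\ g\in G'.
\end{equation}

\begin{theorem}\label{local}
Assume {\rm(H)}. Let $v$ be any place and $\chi$ any character of $M(F_v)$.
\begin{enumerate}
\item[(a)] The integral \eqref{descent} extends to an entire family of continuous $G'(F_v)$-maps $\cF_s:I(s)\to I'(s)$.
\item[(b)] There is an entire family of continuous linear maps $\cR_s:I'(s)\to I(s)$ with $\cF_s\cR_s=\mathrm{id}$.
\item[(c)] For every $s$, the kernel of $\cF_s$ is the closed span of the vectors $u\phi-\psi_f(u)\phi$, with $u\in U(F_v)$ and $\phi\in I(s)$.
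\end{enumerate}
Thus the (Hausdorff) twisted Jacquet module $I(s)_{U,\psi_f}$ is isomorphic to $I'(s)$ for every $s$.
\end{theorem}

For a large finite set $S$ of places, let $\cF_{S,s}$ be the product of the local descents at $S$ and of the map that matches the normalized spherical vectors outside $S$.

\begin{theorem}\label{global}
Assume {\rm(H)}, and let $\chi$ be an automorphic character. There is a nonzero meromorphic function $C^S(s)$ such that, for all $s$ and all holomorphic sections $\phi_s$ unramified outside $S$,
\[
 F_{\psi_f}\bigl(E(\phi_s)\bigr)\big|_{G'(\A)}=C^S(s)\,E'(\cF_{S,s}\phi_s)
\]
as meromorphic functions. Every holomorphic section of $I'(s)$ unramified outside $S$ has the form $\cF_{S,s}\phi_s$.
\end{theorem}

Proposition~\ref{classical} verifies (H) for a family of parabolic subgroups, with any number of $\GL$ factors, in symplectic, orthogonal and unitary groups. The case of \cite{HL} belongs to this family. In that case, let $\cE^{n,k}_j(s_0)$ be the space of coefficients of $(s-s_0)^j$ in $E(\phi_s)$, where $\phi_s$ runs over the sections of $I_{n,k}(s)$ holomorphic near $s_0$.

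\begin{theorem}\label{symplectic}
Let $3\le k<n$ and let $f$ have type $[3^21^{2n-6}]$. At every place and for every $s\in\C$, the local descent is holomorphic and induces an isomorphism
\[
 I_{n,k}(s)_{U,\psi_f}\cong\mathbf 1_{\Sp_2}\boxtimes I_{n-3,k-2}(s).
\]
If $\Re s_0>1-k/2$, then $F_{\psi_f}$, followed by restriction to $\Sp_{2n-6}(\A)$, maps $\cE_j^{n,k}(s_0)$ onto $\cE_j^{n-3,k-2}(s_0)$ for every $j\in\mathbb Z$.
\end{theorem}

In \cite[Remark 5.1]{HL} it is suggested that $[3^{2(n-k)}2^{3k-2n}]$ is the maximal partition of suitable Laurent coefficients at certain poles. The next theorem settles this at all of those poles.

\begin{theorem}\label{partitions}
Let $\chi$ be a nontrivial quadratic character. Suppose that $r=n-k\ge1$ and $a=3k-2n\ge2$. Let $s_0=(a+1-m)/2$, where $m$ is even and $2\le m\le a$. Then $\cE_0^{n,k}(s_0)$ has the unique maximal partition $[3^{2r}2^a]$, and the space of residues $\cE^{n,k}_{-1}(s_0)$ has the unique maximal partition
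\[
 [3^{2r}\,2^m\,1^{2a-2m}].
\]
In particular, the residues attain the suggested partition exactly when $s_0=1/2$.
\end{theorem}

Fourier coefficients that are again Eisenstein series appear in the work of Ikeda \cite{Ik} and of Ginzburg and Soudry \cite{GS}. Related twisted Jacquet modules are computed in \cite{We,Hou}. When $Y$ is a point, Theorem~\ref{local} belongs to the theory of Jacquet integrals \cite{CS,Wa,CHM}. For real groups, Gourevitch, Sahi and Sayag \cite{GSS} proved that $I(s)_{U,\psi_f}\ne0$ whenever $f\in\fn$; Theorem~\ref{local} identifies this module under (H). The geometry of our classical examples is the row removal of Kraft and Procesi \cite{KP}. Poles and residues of the symplectic series were studied by Hanzer \cite{Ha}.

At finite places our argument is the usual one of \cite{BZ,CS}, and the right inverse refines the use of compactly supported sections in \cite{HL}. Most of the work is at the infinite places. There we prove an identity of differential operators in the spirit of Bernstein's functional equation \cite{Be}, but with no factor depending on $s$. We do not treat odd gradings, or inducing data other than characters.

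Section 2 contains the geometry, and Section 3 the unfolding. Theorem~\ref{local} is proved in Section 4, and the other three theorems in Section 5.

\section{Preliminaries}

\subsection{Groups and sections}
Let $\gamma$ be the cocharacter with differential $h$, let $G_0$ be its centralizer, and let $P^-$ be the parabolic subgroup with Lie algebra $\fg_{\le0}$. Subscripts such as $\fp_j$ and $\fn_{\ge0}$ refer to the grading. Put $\ell(A)=\kappa(f,A)$, $X=P\bs G$ and $x_0=P\in X$. For $x=Pg$ put
\[
 \fp_x=\Ad(g)^{-1}\fp,\qquad \fn_x=\fp_x^\perp,\qquad \fu_x=\fu\cap\fp_x .
\]
The stabilizer of $x$ in $U$ is $U_x=\exp\fu_x$.

Holomorphy of sections and operators refers to the compact picture for a fixed maximal compact subgroup $K$. At a finite place a holomorphic section has fixed level, and continuity and closure may be ignored. The notation $\Re s\gg0$ means that $\Re s$ lies deep in the positive chamber. Eisenstein series form meromorphic families of continuous operators on smooth sections \cite{BL,La}. The inducing characters are trivial on the unipotent elements of $P$.

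\subsection{Relevant points}
Call $x\in X$ \emph{relevant} if $\ell$ vanishes on $\fu_x$. Let $Z$ be the variety of relevant points.

\begin{lemma}\label{relevant}
For any triple, even or not, $Z=(Y\cap X^\gamma)\exp(\fg_{>0})$. Under {\rm(H)}, the cocharacter $\gamma$ fixes $Y$ pointwise, and
\[
 Y\cong P'\bs G',\qquad Z=x_0G'U\cong P'U_P\bs G'U .
\]
These descriptions also hold for points over any extension field of $F$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, $X=X^\gamma\exp(\fg_{>0})$. The group $\exp(\fg_{>0})$ preserves $\fu$ and $\ell|_\fu$, so it preserves $Z$. If $x\in X^\gamma$, then $\fp_x$ is graded. As $f\in\fg_{-2}$, such an $x$ is relevant if and only if $f\perp\fp_x$, that is, $x\in Y$.

Assume (H). The torus $\gamma$ preserves the projective variety $Y$, so it has a fixed point there. It commutes with $G'$, so it fixes all of $Y$. In particular $\gamma$ takes values in $P$, whence $P\cap G'U=P'U_P$. The subgroup $P'$ is parabolic because $Y$ is projective. The last assertion is standard for flag varieties and for homogeneous spaces of unipotent groups.
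\end{proof}

For a $P'$-module $\mathfrak v$, write $\Delta_{\mathfrak v}$ for the absolute value of its determinant. The next lemma explains why the descent does not shift $s$. The smoothness argument in its proof goes back to De Concini, Lusztig and Procesi \cite{DLP}.

\begin{lemma}\label{tangent}
Under {\rm(H)} there is an exact sequence of $P'$-modules
\begin{equation}\label{exact}
 0\longrightarrow\fp_{>0}\xrightarrow{\ \ad f\ }\fn_{\ge0}\longrightarrow(\fg'/\fp')^*\longrightarrow0,
\end{equation}
where the second map is given by $\kappa$. Moreover $\Delta_\fu=1$ and $\delta_P^{1/2}\Delta_{\fu/\fp_{>0}}=\delta_{P'}^{1/2}$ on $P'$.
\end{lemma}
\begin{proof}
By $\mathfrak{sl}_2$-theory, the map $P^-\to\fg_{\le-2}$, $b\mapsto\Ad(b)f$, is a submersion. Hence the inverse image of $\fn_{\le-2}$ is smooth. By (H), this inverse image is $(P\cap P^-)G'$. Comparing tangent spaces at $1$ gives
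\[
 \{A\in\fg_{\le0}:[A,f]\in\fn\}=\fp_{\le0}+\fg'.
\]
The left side is the annihilator of $[f,\fp_{>0}]$ in $\fg_{\le0}$. The dual of $\fn_{\ge0}$ is $\fg_{\le0}/\fp_{\le0}$, and $\ad f$ is injective on $\fg_{>0}$. This proves \eqref{exact}.

As $G'$-modules, $\fg_j\cong\fg_{-j}\cong\fg_j^*$, so $\Delta_\fu=1$. Since $\fn_{<0}\cong(\fu/\fp_{>0})^*$, we have $\Delta_{\fn_{<0}}=\Delta_{\fu/\fp_{>0}}^{-1}=\Delta_{\fp_{>0}}$. Thus \eqref{exact} gives $\delta_P=\Delta_{\fn_{<0}}\Delta_{\fp_{>0}}\delta_{P'}=\Delta_{\fu/\fp_{>0}}^{-2}\delta_{P'}$.
\end{proof}

Conjugating the variable in \eqref{descent} by an element of $P'$ produces the factor $\Delta_{\fu/\fp_{>0}}$. So $\cF_s\phi\in I'(s)$ whenever the integral converges.

\subsection{Classical groups}
For a symplectic, quadratic or hermitian space $W$, let $G(W)$ be the identity component of its isometry group. Let $P\subset G(W)$ have Levi subgroup $\GL_{k_1}\times\dots\times\GL_{k_l}\times G(W_0)$. Choose a decomposition $W_0=W_1\perp W_0'$ such that $b=\dim W_1$ satisfies $1\le b\le\min k_i$. In the quadratic case assume $W_0'\ne0$. Then
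\[
 W\cong(\mathrm{Sym}^{2l}\otimes W_1)\perp W',
\]
where $W'$ is the sum of $W_0'$ and $\sum(k_i-b)$ hyperbolic planes. This defines an even triple of type $[(2l+1)^b\,1^{\dim W'}]$, with $G'=G(W_1)\times G(W')$.

\begin{proposition}\label{classical}
After a rational conjugation of $P$, hypothesis {\rm(H)} holds. The group $P'$ is the product of $G(W_1)$ and a parabolic subgroup of $G(W')$ with Levi subgroup $\GL_{k_1-b}\times\dots\times\GL_{k_l-b}\times G(W_0')$.
\end{proposition}
\begin{proof}
A point of $X$ is a self-dual flag $0=V_0\subset V_1\subset\dots\subset V_{2l+1}=W$. It lies in $Y$ if and only if $fV_i\subset V_{i-1}$ for all $i$. For $1\le i\le2l$ this forces
\[
 \im f^{2l+1-i}\subset V_i\subset\ker f^i=\im f^{2l+1-i}\oplus W'.
\]
Hence $V_i=\im f^{2l+1-i}\oplus V_i'$ for a self-dual flag $(V_i')$ in $W'$. Conversely, every flag of this form and of the right dimensions lies in $Y$. So $Y$ is the flag variety of $G(W')$ described in the statement.
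\end{proof}

In the symplectic case, $\prod\chi_i|\det|^{s_i}$ restricts to the character of $P'$ given by the same formula, trivial on $G(W_1)$. The descent of \cite{HL} is the case $l=1$, $b=2$.

\section{Fourier coefficients of degenerate Eisenstein series}

\begin{proposition}\label{unfold}
For any triple with $Y=\emptyset$, we have $F_{\psi_f}(E(\phi_s))=0$. Under {\rm(H)}, for $\Re s\gg0$ and $g\in G'(\A)$,
\[
 F_{\psi_f}(E(\phi_s))(g)=\sum_{\delta\in P'(F)\bs G'(F)}(\cF_s\phi_s)(\delta g),
\]
where $\cF_s$ is the adelic integral \eqref{descent}. The sum and the integrals converge absolutely.
\end{proposition}
\begin{proof}
For $\Re s\gg0$ the Eisenstein series converges absolutely and locally uniformly, and $U(F)\bs U(\A)$ is compact. Group the terms by $U(F)$-orbits on $X(F)$. The orbit of $x=P\delta$ contributes
\[
 \int_{U_x(F)\bs U(\A)}\phi_s(\delta ug)\psi_f(u)^{-1}\,du .
\]
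The function $u\mapsto\phi_s(\delta ug)$ is left invariant under $U_x(\A)$, so the contribution vanishes unless $x\in Z(F)$. By Lemma~\ref{relevant}, $Z$ is empty in the first case. In the second case $Z(F)/U(F)=P'(F)\bs G'(F)$, and for $\delta\in G'(F)$ the substitution $u\mapsto\delta^{-1}u\delta$ gives $(\cF_s\phi_s)(\delta g)$.
\end{proof}

\section{Local computations}
Fix a place $v$ and drop it from the notation. Assume (H), unless we say otherwise. Let $\bar Z$ be the Zariski closure of $Z$, and put
\[
 \partial Z=\bar Z\setminus Z,\qquad\Omega=X\setminus\partial Z .
\]
Then $Z$ is closed in $\Omega$, while $\partial Z$ is closed, $U$-stable and without relevant points. Let $I_c(s)\subset I(s)$ be the space of sections with compact support in $\Omega$.

Choose $M$ to contain $\gamma$, and let $\bar N$ be the opposite unipotent radical. Put $\bar N_+=\bar N\cap U$, $\bar N_-=\bar N\cap P^-$ and $\bar N_0=\bar N\cap G_0$. The map $u\mapsto x_0u$ identifies $\bar N_+$ with $x_0U\cong U_P\bs U$. This orbit is a fiber of $Z\to Y$, so it is closed in $\Omega$. Hence \eqref{descent} is defined on $I_c(s)$ for every $s$.

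For $u\in\bar N_+$ write $u=p(u)k(u)\in PK$, and put $\|u\|=1+|\log u|$. We use the standard estimate
\begin{equation}\label{growth}
 |\chi_s\delta_P^{1/2}(p(u))|\le C\|u\|^{c}.
\end{equation}
Here $C$ and $c$ are locally bounded in $s$, and $c$ may be taken as negative as we like when $\Re s\gg0$. This gives the initial convergence of \eqref{descent}.

\subsection{A right inverse}
\begin{lemma}\label{inverse}
There is an entire family of continuous maps $\cR_s:I'(s)\to I_c(s)$ with $\cF_s\cR_s=\mathrm{id}$.
\end{lemma}
\begin{proof}
Choose $\beta\in C_c^\infty(U)$ with $\int_U\beta\psi_f^{-1}=1$. For $\phi'\in I'(s)$, $g\in G'$ and $u\in U$, put
\[
 \Phi(gu)=\phi'(g)\int_{U_P}\beta(g^{-1}zg\,u)\,dz .
\]
This function is left invariant under $U_P$. By Lemma~\ref{tangent}, it transforms under $P'$ by $\chi_s\delta_{P'}^{1/2}\Delta_{\fp_{>0}}=\chi_s\delta_P^{1/2}$. So $\Phi$ is a smooth section over $Z$. Its support lies in the fixed compact set $x_0K'\supp\beta$, where $K'$ is compact and $G'=P'K'$. Since $G'$ preserves $\psi_f$ and the measure on $U$,
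\[
 \int_{U_P\bs U}\Phi(ug)\psi_f(u)^{-1}du=\phi'(g)\int_U\beta(g^{-1}ug)\psi_f(u)^{-1}du=\phi'(g).
\]
In the compact picture the line bundle does not depend on $s$, and $\Phi$ depends holomorphically on $s$. Extend $\Phi$ from the closed submanifold $Z$ to a compactly supported section on $\Omega$ by one fixed continuous linear operator. Such an operator is obtained from finitely many charts and a partition of unity. The result is $\cR_s\phi'$.
\end{proof}

Thus part (b) of Theorem~\ref{local} will follow from part (a).

\subsection{The non-Archimedean case}
For a compact open subgroup $U_c\subset U$, let $\phi^{U_c}$ be the average of $\psi_f(u)^{-1}u\phi$ over $U_c$.

\begin{lemma}\label{padic}
Let the triple be arbitrary, and let $\Sigma\subset X\setminus Z$ be a locally closed $U$-stable subvariety. If $\phi$ is a smooth compactly supported section over $\Sigma$, then $\phi^{U_c}=0$ for all large $U_c$. For a holomorphic family of fixed level and support, $U_c$ can be chosen independently of $s$.
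\end{lemma}
\begin{proof}
Stratify $\Sigma$ by $\dim\fu_x$ and treat the closed stratum first. By induction we may assume that this dimension is constant, so that $\fu_x$ varies continuously. By compactness, for large $U_c$ the character $\psi_f$ is nontrivial on $U_c\cap U_x$ for all $x\in\supp\phi$, and hence for all $x\in(\supp\phi)U_c$. The value of $\phi^{U_c}$ at such an $x$ is fixed by $U_x$ and is multiplied by $\psi_f$ under $U_c$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} at a finite place]
Let $\phi_s$ be a holomorphic section. By Lemma~\ref{padic} for $\partial Z$, we have $\phi_s^{U_c}\in I_c(s)$ for some $U_c$ and all $s$. The function $\cF_s(\phi_s^{U_c})$ is entire and equals $\cF_s\phi_s$ for $\Re s\gg0$. This proves (a).

Now apply the lemma to $\partial Z$ and to $\Omega\setminus Z$. By exactness, $I(s)$ has the same twisted Jacquet module as the space of compactly supported sections over $Z$. That space is compactly induced from $P'U_P$ to $G'U$. Since $\psi_f$ is trivial on $U_P$, integration over $U_P\bs U$ identifies its twisted Jacquet module with $I'(s)$; see \cite[\S5]{BZ}. This proves (c).
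\end{proof}

\subsection{Holomorphy in the Archimedean case}
Restriction of scalars preserves (H). So we may assume that $F_v=\mathbb R$ and, after rescaling $\kappa$, that $\psi_f(\exp A)=e^{\ii\ell(A)}$, where $\ii=\sqrt{-1}$.

Let $\lambda=\det\Ad|_\fn$. Say that a function $a$ on $G$ has degree $d$ if $a(pg)=\lambda(p)^{-d}a(g)$. The complex regular functions of degree $d\ge0$ span a homogeneous coordinate ring $R$ of $X_\C$. The algebra $\fu$ acts on $R$ by locally nilpotent right derivatives, written $A(a)$.

Consider the smooth functions on $G$ that are killed by the left derivatives along $[\fp,\fp]$. They include all the spaces $I(s)$. Let $\cD$ be the graded algebra of operators on these functions generated by the right derivatives, in degree $0$, and by the smooth functions of degree $d\in\mathbb Z$. An element of $\cD$ of degree $0$ preserves every $I(s)$, and acts continuously and holomorphically in $s$. For $A\in\fu$ put $A^\psi=A-\ii\ell(A)$, and let
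\[
 \cJ=\sum_{A\in\fu}A^\psi\cD .
\]

\begin{lemma}\label{key}
Let $\cI\subset R$ be a $\fu$-stable homogeneous ideal with zero set $\Sigma\subset X(\C)$. Put $\cK=\cJ+\cI\cD$ and $\cI'=R\cap\cK$. Then the zero set of $\cI'$ lies in the Zariski closure of $\Sigma\cap Z$.
\end{lemma}
\begin{proof}
The set $\cI'$ is a homogeneous ideal containing $\cI$. It is $\fu$-stable because $A(a)=[A^\psi,a]$. Suppose that a component $\Sigma_1$ of its zero set, with prime ideal $\cP$, does not lie in the closure of $\Sigma\cap Z$. The minimal primes of $\cI'$ are $\fu$-stable. Hence $\cP^m\cQ\subset\cI'$ for some $m$ and some $\fu$-stable homogeneous ideal $\cQ\not\subset\cP$.

Let $(A_i)$ be a basis of $\fu$. Over a dense open subset of $\Sigma_1$, the spaces $\fu_x$ form a vector bundle on which $\ell$ is nonzero. Choose a rational section on which $\ell\ne0$ and clear denominators. We obtain $a_i\in R$ of one degree such that $\sum a_iA_i$ takes values in $\fu_x$ at every $x\in\Sigma_1$, and
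\[
 b=-\ii\sum\ell(A_i)a_i\notin\cP .
\]
In $\cD$ we have
\[
 b=\sum A_i^\psi a_i-\sum a_iA_i-\sum A_i(a_i).
\]
We show that the last two sums lie in $\cP\cD$.

Nilpotent elements of $\fp_x$ lie in $[\fp_x,\fp_x]$. Locally on $X$, choose $B_k\in\fg$ forming a basis of $\fg/[\fp_x,\fp_x]$. Then $\sum a_iA_i$ acts as a combination of the $B_k$ whose coefficients are regular and vanish on $\Sigma_1$. A partition of unity on $X(\mathbb R)$ gives $\sum a_iA_i\in\cP\cD$.

The vector field $\sum a_iA_i$ vanishes on the cone over $\Sigma_1$. Each $U(\C)$-orbit in this cone has an invariant volume form, and the divergence of the field along the orbit is $\sum A_i(a_i)$. Hence $\sum A_i(a_i)\in\cP$. Altogether,
\begin{equation}\label{b}
 b=\sum A_i^\psi a_i+\sum c_kD_k,\qquad c_k\in\cP,
\end{equation}
where the $D_k\in\cD$ have order at most one.

Let $\mathcal A$ be the ideal of those $a\in R$ with $ab^N\in\cK$ for some $N$. We claim that if $\cI_1$ is a $\fu$-stable ideal with $\cI_1\cP\subset\mathcal A$, then $\cI_1\subset\mathcal A$. For $a\in\cI_1$, multiply \eqref{b} by $a$ on the left and by $b^N$ on the right:
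\[
 ab^{N+1}=\sum A_i^\psi aa_ib^N-\sum A_i(a)\,a_ib^N+\sum ac_kD_kb^N .
\]
The first sum lies in $\cJ$. The third lies in $\cK$ for large $N$, since $ac_k\in\mathcal A$ and $D_kb^N\in b^{N-1}\cD$. So $a\in\mathcal A$ as soon as all the $A_i(a)$ are in $\mathcal A$. As $\fu$ acts locally nilpotently, the claim follows by induction.

Apply the claim successively to $\cP^{m-1}\cQ,\dots,\cP\cQ,\cQ$. It gives $\cQ\subset\mathcal A$. Thus $cb^N\in\cI'\subset\cP$ for some $c\notin\cP$ and some $N$. This is impossible because $\cP$ is prime.
\end{proof}

Let $\cI_\partial$ be the ideal of $\partial Z$, and take $\cI=\cI_\partial^m$ in the lemma. Then $\cI'$ contains elements $b_j$ of one degree with no common zero. Since $1=\sum_jb_j\cdot\bar b_j/\sum_i|b_i|^2$, we get $1\in\cK$. So for every $m$ there is an identity
\begin{equation}\label{one}
 1=\sum_iA_i^\psi D_i+\sum_jc_jD_j',\qquad c_j\in\cI_\partial^m,\quad D_i,D_j'\in\cD,
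\end{equation}
with all terms of degree $0$. It does not depend on $\chi$ or $s$.

\begin{proof}[Proof of Theorem~\ref{local}(a) at an infinite place]
For $\Re s\gg0$ put $\Lambda_s(\phi)=(\cF_s\phi)(1)$. This functional kills $A^\psi I(s)$, so \eqref{one} gives
\begin{equation}\label{continuation}
 \Lambda_s(\phi)=\sum_j\int_{\bar N_+}(c_jD'_j\phi)(u)\,\psi_f(u)^{-1}\,du .
\end{equation}
Since $x_0U$ is closed in $\Omega$, the point $x_0u$ approaches $\partial Z$ as $u\to\infty$ in $\bar N_+$. Thus, for a homogeneous generator $c$ of $\cI_\partial$, the semialgebraic function $|c(k(u))|$ tends to zero. It is therefore $O(\|u\|^{-\epsilon})$ for some $\epsilon>0$, and $|c_j(k(u))|=O(\|u\|^{-m\epsilon})$.

Fix a compact convex set of parameters whose interior meets the initial domain of convergence. By \eqref{growth}, for large $m$ the right side of \eqref{continuation} converges uniformly on this set and is bounded by a continuous seminorm of $\phi|_K$. So $\Lambda_s$ extends to an entire family of continuous functionals. Put $(\cF_s\phi)(g)=\Lambda_s(g\phi)$. By analytic continuation, $\cF_s$ takes values in $I'(s)$, satisfies $\cF_s(u\phi)=\psi_f(u)\cF_s\phi$, and is given on $I_c(s)$ by \eqref{descent}.
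\end{proof}

\subsection{The kernel in the Archimedean case}
Call a continuous functional $T$ on $I(s)$ \emph{equivariant} if $T(u\phi)=\psi_f(u)T(\phi)$ for all $u\in U$.

\begin{lemma}\label{support}
An equivariant functional $T$ is supported in $\bar Z$. If it vanishes on $I_c(s)$, then it is zero.
\end{lemma}
\begin{proof}
Let $x\notin\bar Z$. By Lemma~\ref{key} with $\cI=0$, some homogeneous $a\in R\cap\cJ$ is nonzero at $x$. A section supported near $x$ is divisible by $a$. So it lies in $\sum A_i^\psi I(s)$ and is killed by $T$.

If $T$ vanishes on $I_c(s)$, it is a distribution of finite order supported on $\partial Z$. It then kills the sections $c_jD_j'\phi$ in \eqref{one} when $m$ is large. Hence $T=0$.
\end{proof}

The next lemma excludes derivatives transversal to $Z$.

\begin{lemma}\label{transversal}
An equivariant functional $T$ vanishes on $I_c(s)\cap\ker\cF_s$.
\end{lemma}
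\begin{proof}
We first work near $x_0$. Regard sections supported in $x_0\bar N$ as functions $\phi(yu)$ of $(y,u)\in\bar N_-\times\bar N_+$. Equivariance under $\bar N_+$ gives a distribution $\tau$ on $\bar N_-$ such that
\[
 T(\phi)=\tau(\phi^\flat),\qquad\phi^\flat(y)=\int_{\bar N_+}\phi(yu)\psi_f(u)^{-1}\,du .
\]
Put $Y_0=\{y\in\bar N_-:x_0y\in Y\}$. This lies in $\bar N_0$, since $\gamma$ fixes $Y$. The submanifold $x_0Y_0\bar N_+$ of $Z$ has the same dimension as $Z$, so the two agree near $x_0$. By Lemma~\ref{support}, on a small neighborhood $O$ of $1$ the distribution $\tau$ is supported in $Y_0$.

Give weight $i$ to the linear coordinates on $\bar\fn_{-i}$. An element $A\in\fp_j$ with $j\ge2$ acts by a first-order operator with polynomial coefficients, which raises weights by $j$. Write it as $D+\sum\beta_iB_i$, where $(B_i)$ is a graded basis of $\bar\fn_{>0}$ and $D$ has no derivatives in $u$. We have $T\circ A=0$, because $\ell(A)=0$, and $T\circ B_i=\ii\ell(B_i)T$. Therefore
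\[
 T\circ\Bigl(D-\sum B_i(\beta_i)+\ii\sum\ell(B_i)\beta_i\Bigr)=0 .
\]
This operator has no derivatives in $u$, so we may let the test functions concentrate at $u=1$. We obtain
\begin{equation}\label{equation}
 \tau\circ(D_A+\ii\,q_A)=0,\qquad q_A(y)=\sum\ell(B_i)\beta_i(y,1).
\end{equation}
Here $D_A$ raises weights by $j$. The polynomial $q_A$ has weight $j-2$, since $\ell(B_i)\ne0$ only when $B_i\in\fg_2$.

We claim that the $q_A$ generate the ideal of smooth functions vanishing on $Y_0$, near $1$. The coefficients of the $y$-derivatives in $D$ have positive weight, so they vanish at $(y,1)$ for $y\in\bar N_0$. Thus $A-\sum\beta_i(y,1)B_i\in\fu_{x_0y}$ for such $y$. If $y\in Y_0$, then $\ell$ kills this element, so $q_A(y)=0$. Next, let $B\in\bar\fn_{\le0}$. To first order in $\epsilon$, the vector field of $A$ at $\exp(\epsilon B)$ is the $\bar\fn$-component of $\epsilon[B,A]$. Since $f\perp\fp$, the differential of $q_A$ at $1$ is
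\[
 B\longmapsto\kappa(f,[B,A])=\kappa([A,f],B).
\]
By \eqref{exact}, these differentials span the conormal space of $Y_0$. This proves the claim.

Shrink $O$ so that the claim holds there and $\tau$ has finite order. As $\tau$ is supported in $\bar N_0$, we can write $\tau=\sum_{0\le w\le w_0}\tau_w$, where $\tau_w$ involves only derivatives transversal to $\bar N_0$ of total weight $w$. If $\tau\ne0$, take $\tau_{w_0}\ne0$. Composition with $D_A$ lowers this weight by $j$, and composition with $q_A$ lowers it by $j-2$. So the part of \eqref{equation} of weight $w_0-j+2$ is
\[
 \tau_{w_0}\circ q_A=0 .
\]
By the claim, $\tau_{w_0}$ kills every test function vanishing on $Y_0$. This forces $w_0=0$, and so $\tau$ itself kills such functions.

Let $y\in Y_0$, and write $x_0y=x_0g$ with $g\in G'$. Then $\phi^\flat(y)$ is a nonzero multiple of $(\cF_s\phi)(g)$. Hence $T(\phi)=0$ whenever $\phi\in I_c(s)\cap\ker\cF_s$ is supported in $x_0O\bar N_+$. The $G'$-translates of $T$ are equivariant, so the same holds for the $G'$-translates of $x_0O\bar N_+$.

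Finitely many of these translates cover $Z$, and each meets $Z$ in the inverse image of an open subset of $Y$. Pull back a subordinate partition of unity from $Y$ to $Z$. Extend it to smooth functions $\rho_i$ on $\Omega$, supported in the translates, whose sum is $1$ near $Z$. If $\phi\in I_c(s)\cap\ker\cF_s$, then each $\rho_i\phi$ lies in the same space. By Lemma~\ref{support}, $T(\phi)=\sum T(\rho_i\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(c) at an infinite place]
Let $T$ be equivariant. Then $T-T\cR_s\cF_s$ is equivariant. It vanishes on $I_c(s)$ by Lemmas~\ref{inverse} and~\ref{transversal}, so it is zero by Lemma~\ref{support}. Thus every equivariant functional vanishes on $\ker\cF_s$. By the Hahn--Banach theorem, $\ker\cF_s$ lies in the closed span of the vectors $u\phi-\psi_f(u)\phi$. The opposite inclusion was noted in the proof of (a).
\end{proof}

\section{Proof of the global theorems and applications}

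\subsection{Proof of the global descent theorems}

\begin{proof}[Proof of Theorem~\ref{global}]
Take $S$ to contain the infinite places and all places where the data are ramified. For $v\notin S$, the local descent sends the normalized spherical section to $c_v(s)$ times the normalized spherical section. For $\Re s\gg0$, the adelic integral \eqref{descent} converges absolutely. It equals $C^S(s)\cF_{S,s}$, where $C^S(s)=\prod_{v\notin S}c_v(s)$. By dominated convergence, $C^S(s)$ tends to $1$ deep in the positive chamber, so it is not identically zero.

An ample line bundle on $X$ restricts to an ample line bundle on $Y$. Hence $\Re s\gg0$ also lies in the range of convergence of $E'$. Proposition~\ref{unfold} now gives the required identity in that range.

By Theorem~\ref{local}, $\cF_{S,s}$ is entire and has an entire right inverse. This proves the last assertion of the theorem. It also provides an entire section for which $E'(\cF_{S,s}\phi_s)$ is not identically zero. For that section the identity expresses $C^S$ as a quotient of meromorphic functions. So $C^S$ continues meromorphically, and the identity holds for all $s$.
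\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}]
The local statement follows from Theorem~\ref{local} and Proposition~\ref{classical}. The unramified computation of Hou and Lei \cite[Theorem 1.2]{HL} gives
\[
 C^S(s)^{-1}=L^S(\chi^2,2s+k-1)\,L^S\bigl(\chi,s+n-\tfrac{k+1}2\bigr)\,L^S\bigl(\chi,s+n-\tfrac{k-1}2\bigr).
\]
For $\Re s>1-k/2$, all three Euler products converge absolutely. So $C^S$ is holomorphic and nonzero at $s_0$, for every $S$. By Theorem~\ref{global}, the map $C^S(s)\cF_{S,s}$ sends holomorphic germs at $s_0$ onto holomorphic germs. Compare Laurent coefficients and let $S$ grow.
\end{proof}

\begin{remark}
At an arbitrary $s_0\in\C$, the same proof applies to the sections unramified outside $S$, with $j$ replaced by $j-\operatorname{ord}_{s_0}C^S$ in the target. If $\chi^2=1$, then $C^S(1-k/2)=0$ for every $S$. So surjectivity of the global descent on sections fails on the boundary of the stated half-plane.
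\end{remark}

\subsection{Maximal Fourier coefficients}
Keep the assumptions of Theorem~\ref{partitions}, and put
\[
 p=\tfrac{k-1}2-s_0=r+\tfrac m2-1,\qquad d=\tfrac{k-1}2+s_0 .
\]
These are integers with $d>p\ge r$. Write $\chi[x,y]$ for the sequence $\chi|\cdot|^x,\chi|\cdot|^{x+1},\dots,\chi|\cdot|^y$. The upper bound for the residues rests on the following result, which we prove over any number field; compare \cite{Ha}.

\begin{proposition}\label{square}
Every $K$-finite $\varphi\in\cE^{n,k}_{-1}(s_0)$ is square-integrable.
\end{proposition}
\begin{proof}
The cuspidal support of $\varphi$ lies on the Borel subgroup. The constant term of $E(\phi_s)$ along that subgroup is a sum of intertwining operators $M(w,s)\phi_s$. At $s_0$, the corresponding characters of the torus are the shuffles of
\[
 \mathsf A_i=\chi[-p,i],\qquad\mathsf B_i=\chi[-d,-i-1],\qquad\mathsf C=\mathbf 1[-r,-1],\qquad -p-1\le i\le d .
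\]
Call those which occur in the constant term of $\varphi$ its exponents. By Langlands' criterion \cite[I.4.11]{MW}, it suffices to show that the real part of each exponent has all its initial sums negative. We need two facts.

First, no shuffle with $i=d$ is an exponent. These shuffles are the only ones containing $\chi|\cdot|^d$, so it is enough to show that their operators are holomorphic at $s_0$. Such an operator is a composite of steps, each moving an entry $|\cdot|^x$ of $\mathsf C$ to the left across a final segment $\chi[y,d]$ of $\mathsf A_d$. Each step is an intertwining operator on some $\GL_{q+1}$, acting on the representation induced from a character of $\GL_q\times\GL_1$. Written in terms of Godement sections, it is a global Tate integral for a twist of $\chi$, divided by $L^S(\chi,s-s_0+d-x+1)$. The Tate integral is entire because $\chi$ is nontrivial and quadratic. The denominator is nonzero at $s_0$ because $d-x+1>1$.

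Second, let $\mu$ be an exponent and $\alpha$ a simple root with $\langle\Re\mu,\alpha^\vee\rangle<0$. Then either $s_\alpha\mu$ is an exponent or $\mu\circ\alpha^\vee=|\cdot|^{-1}$. To see this, take the constant term of $\varphi$ along the parabolic subgroup of semisimple rank one attached to $\alpha$. Consider its component with cuspidal support $\{\mu,s_\alpha\mu\}$. If $s_\alpha\mu$ is not an exponent, a translate of this component restricts to a square-integrable automorphic form on $\SL_2$ with nonzero constant term. The residual spectrum of $\SL_2$ consists of the constants, so $\mu\circ\alpha^\vee=|\cdot|^{-1}$.

Now suppose that some exponent $\mu$ has a nonnegative initial sum, and take it maximal in the dominance order. If $i<p$, all initial sums of $\mathsf A_i$, $\mathsf B_i$ and $\mathsf C$ are negative. Hence $p\le i<d$. The last entry of $\mathsf B_i$ is $\chi|\cdot|^{-i-1}$. Since $p\ge r$, its real part is smaller than that of every entry of $\mathsf A_i$ and $\mathsf C$.

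If this entry is the last one of $\mu$, the second fact for the long simple root contradicts maximality. Otherwise the second fact shows that the next entry of $\mu$ is $\chi|\cdot|^{-i}$. This forces $i=p$, and all of $\mathsf B_p$ precedes $\mathsf A_p=\chi[-p,p]$. The initial sums of $\mathsf A_p$ are at most zero, and those of $\mathsf B_p$ and $\mathsf C$ are negative. So all initial sums of $\mu$ are negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partitions}]
We begin with the upper bounds. Let $f$ be any nilpotent element whose Fourier coefficient is nonzero on $\cE_0^{n,k}(s_0)$ or $\cE_{-1}^{n,k}(s_0)$. By Proposition~\ref{unfold}, $f$ is conjugate over $\bar F$ to an element of $\fn$. Hence
\[
 f^3=0,\qquad\rk f^2\le2r,\qquad\rk f\le2n-k=4r+a .
\]
This says that the partition of $f$ is at most $[3^{2r}2^a]$.

Suppose the coefficient is nonzero on the residues. By density it is nonzero on a $K$-finite residue. By Proposition~\ref{square}, it is then nonzero on an irreducible discrete representation $\pi$ whose Satake parameter is $(\chi[-p,d],\mathbf 1[-r,-1])$ at almost all places. Choose such a finite place $v$ with $\chi_v=1$. There the parameter is Weyl conjugate to $(\mathbf 1[-p,r],\mathbf 1[-d,-1])$. So $\pi_v$ is a constituent of a representation induced from a character of $\GL_{k'}\times\Sp_{2d}$, where $k'=p+r+1$.

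Since $\pi_v$ has a nonzero twisted Jacquet module for $f$, so does this induced representation. By Lemmas~\ref{relevant} and~\ref{padic}, $f$ is conjugate to an element of the nilradical of the new parabolic subgroup. Therefore $\rk f\le2k'=4r+m$, and the partition of $f$ is at most $[3^{2r}2^m1^{2a-2m}]$.

For the lower bounds we iterate the descent, as proposed in \cite{HL}. Jiang and Liu \cite[Proposition 3.3]{JL} prove the following for a symplectic partition $\underline p$ of $2n-6$ with parts at most $3$. An automorphic representation has a nonzero coefficient of type $[3^2\underline p]$ if and only if its descent to $\Sp_{2n-6}$ has one of type $\underline p$. Their proof is a root exchange and applies to any translation-stable space of automorphic forms. By Theorem~\ref{symplectic}, $r$ descents map $\cE_j^{n,k}(s_0)$ onto $\cE_j^{a,a}(s_0)$. It remains to treat the Siegel Eisenstein series on $\Sp_{2a}$.

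Its residues at $s_0$ realize the theta lifts of the trivial representations of the orthogonal groups of quadratic spaces of dimension $m$ and character $\chi$; see \cite{KR} and \cite[\S6]{GQT}. These lifts have rank $m$ in the sense of \cite{How}. So $\cE^{a,a}_{-1}(s_0)$ has a nonzero coefficient of type $[2^m1^{2a-2m}]$.

Finally, a triple of type $[2^a]$ satisfies (H) for the Siegel parabolic subgroup, with $Y$ a point. In this case \cite{KR}
\[
 C^S(s)=\frac{L^*(s)}{L^S(\chi,s+\frac{a+1}2)\prod_{1\le i\le a/2}L^S(\chi^2,2s+a+1-2i)},
\]
where $L^*(s)=1$ for odd $a$, and $L^*(s)=L^S(\chi\chi_f,s+\frac12)$ for even $a$, with $\chi_f$ the discriminant character of $f$. This function has no zero at $s_0\ge1/2$. By Theorem~\ref{global}, $\cE_0^{a,a}(s_0)$ has a nonzero coefficient of type $[2^a]$. Both upper bounds are therefore attained.
\end{proof}

\end{document}
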